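\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Mon}{\operatorname{Mon}^2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Salem numbers on O'Grady's manifolds]{Salem numbers of maximal degree on O'Grady's manifolds, by an explicit construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer-Fluckiger, Muller and Sch\"utt determined which Salem numbers of degree $24$, resp.\ $8$, are dynamical degrees on elliptic hyperk\"ahler manifolds of type OG10, resp.\ OG6. We give a short proof of their two theorems, in which an explicit isometry replaces equivariant Witt groups and the case-by-case analysis at the primes $2$ and $3$.
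\end{abstract}

\maketitle

\section{Introduction}

By a \emph{hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of one symplectic form. The Beauville--Bogomolov--Fujiki form makes $H^2(X,\ZZ)$ a lattice of signature $(3,b_2(X)-3)$. For O'Grady's two deformation types this lattice is, by \cite{Rap07,Rap08},
\[
\Lambda_{\rm OG10}=U^{\oplus3}\oplus E_8^{\oplus2}\oplus A_2,
\qquad
\Lambda_{\rm OG6}=U^{\oplus3}\oplus A_1^{\oplus2},
\]
with negative definite root lattices. One calls $X$ \emph{elliptic} if its N\'eron--Severi lattice $\NS(X)$ is negative definite, possibly zero. The \emph{dynamical degree} of a biholomorphism $f$ of $X$ is the spectral radius of $f^*$ on $H^2(X,\CC)$.

\begin{defn}
A monic irreducible $S\in\ZZ[x]$ of degree $2m\geq4$ is a \emph{Salem polynomial} if it has real roots $\lambda>1$ and $\lambda^{-1}$, and all its other roots have modulus $1$. Its \emph{Salem number} is $\lambda$.
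\end{defn}

Salem numbers of maximal degree on K3 surfaces were studied by McMullen \cite{Mc1} and Gross--McMullen \cite{GM}, and the question of which ones occur was settled by Bayer-Fluckiger--Taelman \cite{BT}. In higher dimension, Oguiso \cite{Og} showed that dynamical degrees greater than $1$ on elliptic manifolds are Salem numbers. We prove anew the following two results of Bayer-Fluckiger, Muller and Sch\"utt \cite[Theorems 1.2 and 1.3]{BMS}.

\begin{theo}\label{thm1}
A Salem number of degree $24$, with minimal polynomial $S$, is the dynamical degree of a biholomorphism of some elliptic hyperk\"ahler manifold of {\rm OG10}-type if and only if $|3S(1)S(-1)|$ and one of $|S(1)|$, $|S(-1)|$ are squares.
\end{theo}

\begin{theo}\label{thm2}
A Salem number of degree $8$, with minimal polynomial $S$, is the dynamical degree of a biholomorphism of some elliptic hyperk\"ahler manifold of {\rm OG6}-type if and only if the integers $|S(1)|$, $|S(-1)|$ are two squares or the doubles of two squares.
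\end{theo}

The substance of both theorems is to decide when the relevant lattice has an isometry with characteristic polynomial $S$. In \cite{BMS} such an isometry is first produced over every $\ZZ_p$. This uses residue maps of equivariant Witt groups at $3$, a separate analysis at $2$, and existence theorems for isometries of even unimodular lattices from \cite{BT,B1,B2}. A local--global principle for isometries then completes the argument.

We use none of these tools. Proposition~\ref{prop:main} writes down an isometry of $U^{\oplus(m-1)}\oplus K$ with characteristic polynomial $S$, starting from a reflection and one vector of a rank $2$ lattice $K$. For $K=A_1^{\oplus2}$ and $m=4$ this lattice is already $\Lambda_{\rm OG6}$. For $K=A_2$ and $m=12$ only the signature has to be corrected. That takes two classical facts: the existence of elements with prescribed Hilbert symbols, and Nikulin's uniqueness theorem. Necessity follows in both cases from one index computation.

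Several ingredients are borrowed. The bilinear form in Section~\ref{s:explicit} is that of McMullen's \emph{principal lattice} \cite{Mc2}. Related explicit forms are studied in \cite{JRV}, and our isometry resembles the companion-type elements of Steinberg's cross-section \cite{St}. Changing signatures by twisting, with the help of class field theory, is an idea from \cite{GM,BT}. The pairing in Lemma~\ref{lem:square} is Wall's form \cite{W}, whose reduction modulo $\ZZ$ is used in the same way in \cite[Section~4]{BK}. The passage from lattices to manifolds is essentially that of \cite{Mc1,BMS}. The point we add is that the principal lattice splits off $m-1$ hyperbolic planes, so that finding a suitable invariant overlattice becomes a problem in rank $2$.

Sections~\ref{s:basic} and \ref{s:explicit} contain the obstruction and the construction. Sections~\ref{s:og10} and \ref{s:og6} apply them to the two lattices. Section~\ref{s:torelli} states the geometric results we quote, and Section~\ref{s:end} deduces the theorems.

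\section{Notation and basic facts}\label{s:basic}

\subsection{Salem polynomials}

From now on $S$ is a Salem polynomial of degree $2m$, with Salem number $\lambda$. Write
\[
S(x)=x^mR(x+x^{-1}),
\]
where $R\in\ZZ[y]$ is monic and irreducible of degree $m$. One root of $R$ is $\lambda+\lambda^{-1}$, and the others lie in $(-2,2)$. The location of the roots gives $S(1)<0<S(-1)$. Also $R(2)\equiv R(-2)\bmod4$. Hence, \emph{when $m$ is even},
\begin{equation}\label{eq:values}
\pm R(\pm2)=-|S(\pm1)|
\qquad\text{and}\qquad
|S(1)|+|S(-1)|\equiv0\bmod4.
\end{equation}

Let $E=\QQ[x]/(S)$, let $\alpha\in E$ be the class of $x$, and put $\beta=\alpha+\alpha^{-1}$. The involution $a\mapsto\bar a$ of $E$ with $\bar\alpha=\alpha^{-1}$ has fixed field $F=\QQ(\beta)$. This field is totally real, and its real places correspond to the roots of $R$.

\begin{lemma}\label{lem:real}
Let $\varphi$ be an isometry with characteristic polynomial $S$ of a nondegenerate real quadratic space $V$. Then $V$ is the orthogonal sum of the planes $V_t=\ker(\varphi+\varphi^{-1}-t)$, where $R(t)=0$. The plane with $t=\lambda+\lambda^{-1}$ is hyperbolic and the others are definite. Moreover, $\varphi$ lies in the identity component of $O(V)$.
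\end{lemma}

\begin{proof}
The operator $\varphi+\varphi^{-1}$ is self-adjoint and diagonalizable, which gives the decomposition. As $S(\pm1)\neq0$, the two eigenlines of $\varphi$ in $V_t\otimes\CC$ are isotropic. They are real for $t=\lambda+\lambda^{-1}$ and non-real otherwise. So $\varphi$ acts as $\operatorname{diag}(\lambda,\lambda^{-1})$ on a hyperbolic plane and by rotations on definite planes. Each of these maps can be joined to the identity through isometries.
\end{proof}

\subsection{Lattices and discriminant groups}

Lattices are nondegenerate and integral. The discriminant group of a lattice $L$ is $A(L)=L^\vee/L$.

\begin{lemma}\label{lem:square}
Let $\varphi$ be an isometry of an even lattice $L$, and suppose that $\psi=1-\varphi$ has nonzero determinant. Then $|\det\psi|$ is the order of $A(L)/\psi A(L)$ times the square of an integer.
\end{lemma}

\begin{proof}
Define $b\colon L\times L\to\QQ/\ZZ$ by $b(x,y)=(\psi^{-1}x,y)\bmod\ZZ$. For $x\in L$ and $z=\psi^{-1}x$ we have
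\[
(x,x)=2(z,z)-2(z,\varphi z)=2(z,x).
\]
Since $L$ is even, $b$ is alternating. Its radical is $L\cap\psi L^\vee$. A finite abelian group with a nondegenerate alternating pairing has square order, so $[L:L\cap\psi L^\vee]$ is a square. Finally,
\[
|\det\psi|=[L^\vee:\psi L^\vee]=[L^\vee:L+\psi L^\vee]\,[L:L\cap\psi L^\vee],
\]
and the first factor is the order of $A(L)/\psi A(L)$.
\end{proof}

\section{An explicit isometry}\label{s:explicit}

Below, $\eps$ ranges over $\{1,-1\}$, abbreviated to $\pm$ in subscripts.

\begin{prop}\label{prop:main}
Let $K$ be a lattice of rank $2$, let $\rho\in O(K)$ be an involution, and let $w\in K$. Suppose that the two vectors $w_\eps=w+\eps\rho w$ satisfy
\begin{equation}\label{eq:hyp}
(w_\eps,w_\eps)=2\eps R(2\eps).
\end{equation}
Then $U^{\oplus(m-1)}\oplus K$ has an isometry with characteristic polynomial $S$.
\end{prop}

\begin{proof}
Let $\tau\colon F\to\QQ$ be the coefficient of $\beta^{m-1}$ in the basis $1,\beta,\dots,\beta^{m-1}$. Give $E$ the symmetric bilinear form
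\[
(a,b)=\tau(a\bar b+\bar ab).
\]
Multiplication by $\alpha$ preserves this form and has characteristic polynomial $S$. We shall find an $\alpha$-stable copy of $U^{\oplus(m-1)}\oplus K$ in $E$.

We need two properties of $\tau$. First, a sum $z=\sum_{|i|\leq j}c_i\alpha^i$ with $c_i=c_{-i}\in\ZZ$ is an integer polynomial in $\beta$ of the form $c_j\beta^j+\text{lower terms}$. Therefore
\begin{equation}\label{eq:tau1}
\tau(z)\in\ZZ,\qquad \tau(z)=0\ \text{ if }j<m-1,\qquad \tau(z)=c_j\ \text{ if }j=m-1.
\end{equation}
Second, for $r\in\QQ$ the element $R(r)/(r-\beta)=(R(\beta)-R(r))/(\beta-r)$ is a monic polynomial in $\beta$ of degree $m-1$. Therefore
\begin{equation}\label{eq:tau2}
\tau\Bigl(\frac1{r-\beta}\Bigr)=\frac1{R(r)}.
\end{equation}

\smallskip
\emph{Step 1: the hyperbolic planes.} Put
\[
N=\ZZ\alpha^{1-m}\oplus\ZZ\alpha^{2-m}\oplus\dots\oplus\ZZ\alpha^{m-2}.
\]
By \eqref{eq:tau1}, $(\alpha^i,\alpha^j)=\tau(\alpha^{i-j}+\alpha^{j-i})$ is always an integer. It is $0$ for $|i-j|<m-1$ and $1$ for $|i-j|=m-1$. Thus $\alpha^{1-m},\dots,\alpha^{-1}$ and $1,\dots,\alpha^{m-2}$ span two totally isotropic subgroups of $N$, and the matrix of the pairing between them is unitriangular. Hence $N\cong U^{\oplus(m-1)}$.

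\smallskip
\emph{Step 2: the orthogonal complement.} Put $\xi_\eps=(1-\eps\alpha)^{-1}$, so that $\bar\xi_\eps=-\eps\alpha\xi_\eps$. Then
\[
(\xi_\eps,\alpha^j)=\tau\Bigl(\frac{\alpha^{-j}-\eps\alpha^{j+1}}{1-\eps\alpha}\Bigr).
\]
For $j\geq0$ the fraction equals $\alpha^{-j}+\eps\alpha^{1-j}+\dots+\eps\alpha^{j-1}+\alpha^j$. Replacing $j$ by $-1-j$ multiplies it by $-\eps$. So \eqref{eq:tau1} gives
\begin{equation}\label{eq:xi}
\xi_\eps\perp N,\qquad(\xi_\eps,\alpha^{m-1})=1.
\end{equation}
Next, $\xi_+\bar\xi_-+\bar\xi_+\xi_-=(\alpha-\alpha)\xi_+\xi_-=0$ and $\xi_\eps\bar\xi_\eps=\eps/(2\eps-\beta)$. By \eqref{eq:tau2},
\[
(\xi_+,\xi_-)=0,\qquad(\xi_\eps,\xi_\eps)=\frac{2\eps}{R(2\eps)}.
\]
Counting dimensions, we see that the form on $E$ is nondegenerate and that $E$ is the orthogonal sum of $N\otimes\QQ$ and $P=\QQ\xi_+\oplus\QQ\xi_-$.

\smallskip
\emph{Step 3: placing $K$ in $P$.} We have $\rho w_\eps=\eps w_\eps$. So $w_+$ and $w_-$ are orthogonal, and by \eqref{eq:hyp} they form a basis of $K\otimes\QQ$. Again by \eqref{eq:hyp}, the map $w_\eps\mapsto\eps R(2\eps)\xi_\eps$ is an isometry $K\otimes\QQ\to P$. We use it to identify the two spaces. Since $w=(w_++w_-)/2$, we then have
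\begin{equation}\label{eq:w}
\rho\xi_\eps=\eps\xi_\eps,\qquad(\xi_\eps,w)=1.
\end{equation}

\smallskip
\emph{Step 4: the lattice $L=N\oplus K$ is stable.} By \eqref{eq:xi} and \eqref{eq:w}, the vector $\alpha^{m-1}-w$ is orthogonal to $P$, so it lies in $N\otimes\QQ$. It pairs integrally with the unimodular lattice $N$, so it lies in $N$. Hence
\[
\alpha N\subset N+\ZZ\alpha^{m-1}\subset L.
\]
Next, by \eqref{eq:w}, the identity $\alpha\xi_\eps=\eps\xi_\eps-\eps$ says that
\[
\alpha k=\rho k-(\rho k,w)\cdot1
\]
holds for $k=\xi_\pm$, and thus for all $k\in P$. As $1\in N$, this gives $\alpha K\subset L$. So $\alpha L\subset L$, and equality holds because multiplication by $\alpha$ has determinant $S(0)=1$.
\end{proof}

\section{The lattice of type {\rm OG10}}\label{s:og10}

The condition in Theorem~\ref{thm1} says that one of $|S(1)|$, $|S(-1)|$ is a square and the other is three times a square. Its lattice version is the following.

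\begin{theo}\label{thm:og10}
Let $\deg S=24$. Then $S$ is the characteristic polynomial of an isometry of $\Lambda_{\rm OG10}$ if and only if $\{|S(1)|,|S(-1)|\}=\{u^2,3v^2\}$ for some integers $u,v$.
\end{theo}

The proof uses two classical results.

\begin{enumerate}
\item[(H)] Let $d$ be a nonzero element of a number field $F$. Let $\Sigma$ be a finite set of places of $F$, of even cardinality, at each of which $d$ is a nonsquare. Then some $c\in F^\times$ is a norm from $F_\nu(\sqrt d)$ to $F_\nu$ for exactly those places $\nu$ that are not in $\Sigma$ \cite[71:19 and 71:19a]{OM}.
\item[(N)] An even indefinite lattice $L$ such that $A(L)$ can be generated by $\operatorname{rk}L-2$ elements is determined up to isometry by its signature and its discriminant quadratic form \cite[Corollary~1.13.3]{N}.
\end{enumerate}

\begin{lemma}\label{lem:twist}
Suppose that an even lattice $L$ of signature $(11,s)$ has an isometry with characteristic polynomial $S$. Then so does some even lattice of signature $(3,s+8)$ with the same discriminant form.
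\end{lemma}

\begin{proof}
Identify $L\otimes\QQ$ with $E$ so that the isometry is multiplication by $\alpha$. Then $(za,b)=(a,\bar zb)$ for all $z\in E$. By Lemma~\ref{lem:real}, five of the planes $V_t$ are positive definite. Let $\Sigma$ consist of the real places of $F$ corresponding to four of them. We have $E=F(\sqrt d)$ with $d=\beta^2-4$, and $d$ is negative at every real place with $|t|<2$, in particular on $\Sigma$. Take $c$ as in (H), and put
\[
(a,b)_c=(ca,b).
\]
This is an $\alpha$-invariant symmetric form. On $V_t$ it is the old form multiplied by the value of $c$ at the corresponding place. Among the places with $|t|<2$, this value is negative exactly on $\Sigma$. The remaining plane stays hyperbolic. So the new form has signature $(3,s+8)$.

Write $L_p=L\otimes\ZZ_p$. Since $c$ is a norm at all finite places, for each prime $p$ there is $z_p\in(E\otimes\QQ_p)^\times$ with $z_p\bar z_p=c$. For almost all $p$, the field $E$ is unramified at $p$, the element $c$ is a unit at $p$, and $L_p=\mathcal O_E\otimes\ZZ_p$. For these $p$ we can take $z_p$ to be a unit, and then $z_p^{-1}L_p=L_p$. Hence there is a full $\ZZ$-lattice $L'\subset E$ with $L'\otimes\ZZ_p=z_p^{-1}L_p$ for all $p$ \cite[81:14]{OM}. It is stable under $\alpha^{\pm1}$, because its completions are.

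Equip $L'$ with $(\ ,\ )_c$. As $(z_pa,z_pb)=(a,b)_c$, multiplication by $z_p$ is an isometry $L'\otimes\ZZ_p\to L_p$ for every $p$. So $L'$ is even and has the discriminant form of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:og10}]
Let $\varphi$ be an isometry of $\Lambda_{\rm OG10}$ with characteristic polynomial $S$. It acts as $\pm1$ on $A(\Lambda_{\rm OG10})=\ZZ/3\ZZ$. So the cokernels of $1-\varphi$ and $1+\varphi$ on this group have orders $3$ and $1$, in some order. Lemma~\ref{lem:square}, applied to $\varphi$ and $-\varphi$, gives the stated condition.

Conversely, assume the condition. By \eqref{eq:values} we have $u^2+3v^2\equiv0\bmod4$, so $u\equiv v\bmod2$. Realize $K=A_2$ as $\ZZ[(1+\sqrt{-3})/2]\subset\CC$ with $(z,z)=-2|z|^2$, and take
\[
w=\frac{u+v\sqrt{-3}}2\in K,\qquad
\rho(z)=\begin{cases}\bar z&\text{if }|S(1)|=u^2,\\-\bar z&\text{if }|S(1)|=3v^2.\end{cases}
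\]
In the first case $w_+=u$ and $w_-=v\sqrt{-3}$, and in the second these two are exchanged. Thus $(w_\pm,w_\pm)=-2|S(\pm1)|$, which is \eqref{eq:hyp} by \eqref{eq:values}.

Proposition~\ref{prop:main} gives an isometry with characteristic polynomial $S$ of the lattice $U^{\oplus11}\oplus A_2$, of signature $(11,13)$. Lemma~\ref{lem:twist} then gives one of an even lattice of signature $(3,21)$ with the discriminant form of $A_2$. By (N), this lattice is $\Lambda_{\rm OG10}$.
\end{proof}

\begin{remark}
The same argument recovers the K3 case of \cite{BT}. Let $m=11$, $S(1)=-u^2$ and $S(-1)=v^2$. Then $u\equiv v\bmod2$. Take $K=U$ with its standard basis $e,f$, let $\rho$ exchange $e$ and $-f$, and put $w=(u(e-f)+v(e+f))/2$. Proposition~\ref{prop:main} gives an isometry of $U^{\oplus11}$, and Lemma~\ref{lem:twist} gives one of the K3 lattice.
\end{remark}

\section{The lattice of type {\rm OG6}}\label{s:og6}

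\begin{theo}\label{thm:og6}
Let $\deg S=8$. Then $S$ is the characteristic polynomial of an isometry of $\Lambda_{\rm OG6}$ if and only if $|S(1)|=\delta u^2$ and $|S(-1)|=\delta v^2$ for some integers $u,v$ and some $\delta\in\{1,2\}$.
\end{theo}

\begin{proof}
Let $\varphi$ be such an isometry. The maps $1-\varphi$ and $1+\varphi$ agree on $A(\Lambda_{\rm OG6})=(\ZZ/2\ZZ)^2$. By Lemma~\ref{lem:square}, applied to $\varphi$ and $-\varphi$, each of $|S(1)|$ and $|S(-1)|$ is a square times one and the same power of $2$.

Conversely, assume the condition. By \eqref{eq:values} we have $\delta(u^2+v^2)\equiv0\bmod4$. So $u$ and $v$ are even if $\delta=1$, and $u\equiv v\bmod2$ if $\delta=2$. Realize $K=A_1^{\oplus2}$ as $\ZZ[i]$ with $(z,z)=-2|z|^2$, and choose $\rho$ and $w\in K$ as follows:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\delta&\rho(z)&w&w_+&w_-\\\hline
1&\bar z&(u+iv)/2&u&iv\\
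2&i\bar z&(1+i)(u+iv)/2&(1+i)u&(1+i)iv
\end{array}
\]
In both cases $(w_\pm,w_\pm)=-2|S(\pm1)|$, which is \eqref{eq:hyp}. Proposition~\ref{prop:main} gives the required isometry of $U^{\oplus3}\oplus K=\Lambda_{\rm OG6}$.
\end{proof}

\begin{example}
The polynomial $S=x^8-x^7-x^6-x^5-x^3-x^2-x+1$ from \cite{BMS} has $S(\pm1)=\mp4$. Here the construction realizes $\Lambda_{\rm OG6}$ as the $\alpha$-stable lattice
\[
\bigoplus_{j=-3}^{2}\ZZ\alpha^j\ \oplus\ \ZZ\frac2{1-\alpha}\ \oplus\ \ZZ\frac2{1+\alpha}\ \subset E.
\]
\end{example}

\section{Periods and the Torelli theorem}\label{s:torelli}

Let $\Lambda$ be $\Lambda_{\rm OG10}$ or $\Lambda_{\rm OG6}$, and let $X$ range over the manifolds of the corresponding type. The form on $H^{1,1}(X,\RR)$ has signature $(1,b_2(X)-3)$, so the classes of positive square form two cones. The one containing the K\"ahler classes is the \emph{positive cone} $\mathcal C_X$. Let $\Mon(X)$ be the group of monodromy operators on $H^2(X,\ZZ)$. Let $O^+$ denote the group of isometries preserving the orientation of positive definite $3$-spaces. It contains every isometry in the identity component of the real orthogonal group.

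We quote the following results, which also underlie \cite{BMS}.

\begin{theo}\label{thm:geometry}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $\omega\in\Lambda\otimes\CC$ satisfies $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$, then there are a manifold $X$ and an isometry $H^2(X,\ZZ)\cong\Lambda$ taking $H^{2,0}(X)$ to $\CC\omega$ \cite[Theorem~8.1]{Huy}.
\item[\rm(b)] If $\NS(X)=0$, then every class in $\mathcal C_X$ is K\"ahler \cite[Corollary~5.7]{Huy}.
\item[\rm(c)] An element of $\Mon(X)$ that preserves the Hodge structure and sends some K\"ahler class to a K\"ahler class is induced by a biholomorphism \cite{Ver}, \cite[Theorem~1.3]{Mar}.
\item[\rm(d)] $\Mon(X)=O^+(H^2(X,\ZZ))$ \cite[Theorem~1.4]{MR}, \cite[Theorem~5.4]{On}.
\end{enumerate}
\end{theo}

\section{From isometries to biholomorphisms}\label{s:end}

\begin{prop}\label{prop:geometry}
Suppose that $\deg S=\operatorname{rk}\Lambda$. Then $\lambda$ is the dynamical degree of a biholomorphism of an elliptic manifold of the given type if and only if $\Lambda$ has an isometry with characteristic polynomial $S$.
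\end{prop}

\begin{proof}
Let $f$ be a biholomorphism of $X$ of dynamical degree $\lambda$. Let $W\neq0$ be the real subspace obtained from the generalized eigenspaces of $f^*$ with eigenvalues of modulus greater than $1$. The powers $(f^*)^{-n}$ tend to $0$ on $W$, so $W$ is totally isotropic. Since $f^*$ preserves the definite plane $(H^{2,0}\oplus H^{0,2})_\RR$ and its complement $H^{1,1}(X,\RR)$, the space $W$ lies in the latter. Hence $W$ is a line. It meets the closure of $\mathcal C_X$ in a ray, which $f^*$ preserves. So the eigenvalue on $W$ is positive, and it equals $\lambda$. Thus $S$ divides the characteristic polynomial of $f^*$, and the two have the same degree.

Conversely, let $\varphi\in O(\Lambda)$ have characteristic polynomial $S$. By Lemma~\ref{lem:real}, $\varphi\in O^+(\Lambda)$, and one of the planes $V_t$ is positive definite. An eigenvector $\omega\in V_t\otimes\CC$ of $\varphi$ satisfies $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$. Take $X$ as in Theorem~\ref{thm:geometry}(a), and identify $H^2(X,\ZZ)$ with $\Lambda$. Then $\varphi$ preserves the Hodge structure, and it lies in $\Mon(X)$ by (d).

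The sublattice $\NS(X)=\omega^\perp\cap\Lambda$ is $\varphi$-stable and not of full rank. Since $S$ is irreducible, it is zero, and so $X$ is elliptic. A real $\lambda$-eigenvector of $\varphi$ is isotropic and orthogonal to $V_t$, so up to sign it lies on the boundary of $\mathcal C_X$. As $\lambda>0$, the map $\varphi$ cannot exchange $\mathcal C_X$ and $-\mathcal C_X$. By (b) it preserves the K\"ahler cone. By (c) it is induced by a biholomorphism, whose dynamical degree is $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
Combine Proposition~\ref{prop:geometry} with Theorem~\ref{thm:og10} and Theorem~\ref{thm:og6}, respectively.
\end{proof}

\end{document}
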